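# Canonical building blocks for the compositional shuffle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Morse and Zabrocki split $e_n$ into functions $C_\alpha$ whose images under $\nabla$ are now known to be Schur positive. We show that the $C_\alpha$ split further. There is a basis $\{b_\lambda\}$ of the symmetric functions, defined by intersection cohomology, such that every $\nabla b_\lambda$ is Schur positive. The same holds for all powers of $\nabla$ and all rational slopes. The cone spanned by this basis is stable under the creation operators. It contains the $C_\alpha$, the signed Schur functions and the other families in Conjectures I–IV of Bergeron, Garsia, Haiman and Tesler, and it is strictly larger than the cone these generate.

## 1. Known and new results

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q)$. Following [HMZ], put
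$$H_af=[\zeta^a]\,f[X-(1-q)/\zeta]\,\Omega[\zeta X],\qquad \mathbb C_a=(-1/q)^{a-1}H_a\big|_{q\to1/q},\qquad \mathbb B_a=\omega H_a\omega .$$
For a composition $\alpha$ with $k$ parts, put $C_\alpha=\mathbb C_{\alpha_1}\cdots\mathbb C_{\alpha_k}1$ and $\mathsf n(\alpha)=\sum(i-1)\alpha_i$. Let $\Lambda_{n,k}$ be the span of the $C_\alpha$ of size $n$ and length $k$. Then $\Lambda=\bigoplus\Lambda_{n,k}$, and concatenation defines a product $C_\alpha*C_\beta=C_{\alpha\beta}$ (see §2).

Haglund, Morse and Zabrocki proved that the Garsia–Haglund function $E_{n,k}$ is the sum of the $C_\alpha$ of size $n$ and length $k$. They conjectured a parking function formula for $\nabla C_\alpha$, and proposed the $C_\alpha$ as the building blocks of $q,t$-Catalan theory.

Carlsson and Mellit [CM] proved the conjecture. Mellit [Me] proved its extension [BGLX] to coprime positive integers $m,d$. This extension concerns a linear map $\nabla_{m,d}$, with $\nabla_{m,1}=\nabla^m$. In the notation of [BGLX] it sends $f$ of degree $n$ to $(-1)^{n(d+1)}f_{nm,nd}\cdot1$.

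Call a function *Schur positive* if its Schur coefficients lie in $\mathbb N[q^{\pm1},t]$. Order partitions by dominance. It is now known that $\nabla^mf$ is Schur positive for the following $f$, which settles Conjectures I–IV of [BGHT].

* **(I)** $\hat s_\lambda=(-1)^{\iota(\lambda)}s_\lambda$, where $\iota(\lambda)=\sum_i(\lambda_i-i)_+$ (Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS]).
* **(II)** $C_\alpha$ [CM, Me].
* **(III)** $D_\lambda=q^{-\mathsf n(\lambda)}\omega Q'_\lambda[X;q]$, and $D_\lambda-D_\mu$ for $\lambda\ge\mu$ (Gu, Kang, Qiu and Zhang [GKQZ]).
* **(IV)** $(-1)^{|\mu|-\ell(\mu)}m_\mu$ (Qiu and Zhang [QZ]).

Each proof reduces to the positivity of LLT polynomials [GH].

In §3 we define polynomials $P_{\lambda\mu}$, for partitions of equal size and length, as local intersection cohomology polynomials. They form a unitriangular matrix. Define the basis $\{b_\mu\}$ by
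$$C_\lambda=\sum_{\mu\le\lambda,\ \ell(\mu)=\ell(\lambda)}q^{\mathsf n(\mu)-\mathsf n(\lambda)}P_{\lambda\mu}(1/q)\,b_\mu ,\tag{1}$$
and let $\mathcal P=\sum_\mu\mathbb N[q^{\pm1}]\,b_\mu$.

**Theorem 1.**

* **(a)** For every $\mu$ and all coprime $m,d\ge1$, the Schur coefficients of $\nabla_{m,d}\,b_\mu$ lie in $\mathbb N[q,t]$.
* **(b)** The cone $\mathcal P$ is closed under $*$, under $\mathbb C_a$ and $\mathbb B_a$ for $a\ge1$, and under projection to each $\Lambda_{n,k}$. In particular it contains every $C_\alpha$.
* **(c)** The cone $\mathcal P$ contains every $\hat s_\lambda$.
* **(d)** It also contains the families (III) and (IV). The element $b_{321}$ is not a $\mathbb Q_{\ge0}[q^{\pm1}]$-combination of the families (I)–(IV).

So (a) strictly strengthens the four positivity theorems taken together. The following consequences do not mention the new basis.

**Corollary 2.** The image under $\nabla_{m,d}$ of each of the following is Schur positive.

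1. Any product of operators $\mathbb C_a$ and $\mathbb B_a$ ($a\ge1$) applied to $\hat s_\lambda$. This contains both (I) and (II).
2. The component of $\hat s_\lambda$ in $\Lambda_{n,k}$. For $\lambda=1^n$ this component is $E_{n,k}$.
3. $C_{(\alpha,a,b,\beta)}-q\,C_{(\alpha,a-1,b+1,\beta)}$, for $a\ge b+2\ge3$ and any compositions $\alpha,\beta$.
4. $(-1)^{n-k}\big(\tilde H_\lambda[X;0,q]-\tilde H_\mu[X;0,q]\big)$, for $\lambda\ge\mu$ of size $n$ and length $k$.

For example, $b_{222}=C_{222}$, $b_{321}=C_{321}-q^2C_{222}$, and
$$b_{411}=C_{411}-(1+q)C_{321}+q^2C_{222},\qquad\langle\nabla b_{411},e_6\rangle=q^6t^5+q^5t^6 .$$

**Inputs and credit.** We use the formula of [CM, Me]. We use [QZ] only for family (IV), and we use no results of [BHMPS], [GKQZ] or [GH]. The Schur coefficients of $\nabla_{m,d}b_\mu$ are obtained as graded multiplicities; we do not give a combinatorial rule for them.

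Up to normalization, $\{b_\mu\}$ is a known part of the dual canonical basis for $\widehat{\mathfrak{sl}}_2$ (see [FF]), and the relations among the $\mathbb C_a$ are those of line bundles in the Hall algebra of $\mathbb P^1$ [Ka]. The new point is the behaviour of this basis under $\nabla$. Reading dinv as a cell dimension goes back to Hikita [Hi], and deducing Schur positivity from Braden's theorem is an idea of [GH].

## 2. Preliminaries

### Operator identities

By [HMZ], each of
$$q\,\mathbb C_a\mathbb C_{b+1}-\mathbb C_{a+1}\mathbb C_b\qquad\text{and}\qquad H_aH_{b+1}-qH_{a+1}H_b\tag{2}$$
is antisymmetric in $(a,b)$. The first relation rewrites any product of $k$ operators $\mathbb C_a$ with $a\ge1$ as a $\mathbb Z[q^{\pm1}]$-combination of weakly decreasing such products.

The functions $C_\lambda=(-q)^{\ell(\lambda)-|\lambda|}Q'_\lambda[X;1/q]$ form a basis of the symmetric functions over $\mathbb Z[q^{\pm1}]$. Hence $*$ is well defined, and $(\Lambda,*)$ is presented by the generators $C_a$ and the first relation in (2).

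Also by [HMZ], $\mathbb B_a\mathbb C_c=q\,\mathbb C_c\mathbb B_a$ when $a+c>0$, and $\mathbb B_a1=e_a=\sum_{\alpha\models a}C_\alpha$. Thus
$$\mathbb B_af=q^kf*e_a\qquad(f\in\Lambda_{n,k},\ a\ge0).\tag{3}$$

### Parking functions

Order pairs in $\mathbb N\times\mathbb Z_{>0}$ by $(r,w)\prec(r',w')$ if $r<r'$, or if $r=r'$ and $w>w'$. Put $(r,w)+m=(r+m,w)$.

A *parking function* is a sequence $\rho_i=(r_i,w_i)$, $1\le i\le nd$, with
$$r_1=0,\qquad r_i\equiv m(i-1)\pmod d,\qquad\rho_{i+1}\prec\rho_i+m .$$
It encodes a labelled path from $(0,0)$ to $(nm,nd)$. The $i$-th north step has label $w_i$ and starts at a point $(x,y)$ of rank $my-dx=r_i$. The touch composition is $\alpha\models n$ if $r_i=0$ exactly for $i=1,\ 1+d\alpha_1,\ 1+d(\alpha_1+\alpha_2),\dots$. The area is $\sum\lfloor r_i/d\rfloor$.

Let $\operatorname{pdinv}$ count the pairs of an east step, ending at rank $r$, and a later north step $j$ with $r_j-d<r\le r_j+m$. Call $(i,j)$ *attacking* if $(r_i,i)<(r_j,j)<(r_i+m,i)$ lexicographically. The usual statistic $\operatorname{pdinv}+\operatorname{tdinv}-\operatorname{maxtdinv}$ is
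$$\operatorname{dinv}=\operatorname{pdinv}-\#\{(i,j)\text{ attacking}:w_i\ge w_j\}\ \ge 0 .$$
The theorem of [CM, Me] states that
$$\nabla_{m,d}\,C_\alpha=\sum_{\operatorname{touch}(\rho)=\alpha}t^{\operatorname{area}(\rho)}q^{\operatorname{dinv}(\rho)}x^w .\tag{4}$$

With congruences modulo $d$, define
$$\gamma(\rho)=\#\{i<j: j\equiv i,\ \rho_i\prec\rho_j\}-\#\{i<j: j\equiv i+1,\ \rho_j\succeq\rho_i+m\},$$
$$\eta(\rho)=\#\{i<j:\rho_i=\rho_j\}+\#\{(i,j):0<r_j-r_i\le m,\ w_i\ge w_j\}.$$

**Lemma 3.** The sum $\operatorname{dinv}+\gamma+\eta$ depends only on the multiset of the $r_i$.

*Proof.* The number of attacking pairs with $w_i\ge w_j$ is
$$\eta+\#\{i<j:r_i=r_j,\ w_i>w_j\}-\#\{i<j:r_j=r_i+m,\ w_i\ge w_j\}.$$
So the sum in the lemma is $\operatorname{pdinv}+\sum_{i<j}\gamma_0(r_j-r_i)$, where
$$\gamma_0(D)=[D>0,\ d\mid D]-[D>m,\ d\mid D-m].$$

Let $G(y)=\#\{c\in\mathbb N:cd\le y\}$. Between north steps $i$ and $i+1$, exactly $G(y-r_{i+1})-G(y-r_i-m)$ east steps end at rank at most $y$. Use this to count pdinv, and shift $i+1$ to $i$ in the terms containing $r_{i+1}$. The boundary terms depend only on the multiset. Apart from them, our sum is $\sum_{i<j}h(r_j-r_i)$, where
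$$\begin{aligned}h(D)&=G(D+m)-G(D-d)-G(D)+G(D-m-d)+\gamma_0(D)\\&=G(D+m)-G(D-d-1)-G(D)+G(D-m-d-1).\end{aligned}$$
Since $G(y)-G(-y-d-1)=\lfloor y/d\rfloor+1$, we get
$$h(D)=\big(G(m+D)+G(m-D)-G(D)-G(-D)\big)+\big(\lfloor -D/d\rfloor-\lfloor(m-D)/d\rfloor\big).$$
The first bracket is even in $D$, so its sum depends only on the multiset. The second depends only on $D$ modulo $d$, and $r_j-r_i\equiv m(j-i)$, so its sum is constant. ∎

## 3. The basis

Fix a prime $p$. Varieties are defined over $\mathbb F_p$. We count their points over $\mathbb F_v$, for $v$ a power of $p$, and **we set $q=1/v$**.

### Strings

Let $\dim V=n$, and let $W\subset V$ have codimension $k$. Let $\Gamma\subset GL(V)$ be the stabilizer of $W$. Let $E=E_{n,k}$ be the open set of $T\in\operatorname{Hom}(W,V)$ for which no nonzero subspace of $W$ is $T$-stable.

The inclusion and $T$ form a representation $W\rightrightarrows V$ of the Kronecker quiver. By Kronecker's classification, the points of $E$ are the direct sums of *strings* $S_a$, the indecomposables with $\dim V=a$ and $\dim W=a-1$. So the $\Gamma$-orbits $O_\lambda\subset E$ are indexed by the partitions of $n$ with $k$ parts. Stabilizers are automorphism groups of representations, hence connected. We use the standard formulas
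$$\dim\operatorname{Hom}(S_a,S_b)=(b-a+1)_+,\qquad\dim\operatorname{Ext}^1(S_a,S_b)=(a-b-1)_+ .$$

Given a composition $\alpha$ of $n$ with $k$ parts, call $1,\ 1+\alpha_1,\ 1+\alpha_1+\alpha_2,\dots$ the *roots* in $\{1,\dots,n\}$. Choose a basis $\mathbf e_1,\dots,\mathbf e_n$ of $V$ in which the non-roots span $W$. Put
$$Z_\alpha=\{T:\ T\mathbf e_j\in\mathbf e_{j-1}+\langle\mathbf e_i:i<j-1\rangle\text{ for every non-root }j\}.$$
This is an affine subspace of $E$. It is stable under the group $U$ of upper unitriangular elements of $\Gamma$. Its points are iterated extensions of $S_{\alpha_1},S_{\alpha_2},\dots$, with $S_{\alpha_1}$ as a subobject. By the Ext formula, **$Z_\lambda\subset O_\lambda$ when $\lambda$ is a partition.**

Write $\operatorname{Av}_\alpha\phi$ for the average of a function $\phi$ over $Z_\alpha(\mathbb F_v)$. Put
$$c(\alpha)=\#\{i<j:\ i\text{ a root},\ j\text{ a non-root}\}=\mathsf n(\alpha)+n-\tbinom{k+1}2 .$$

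We often use the following **cell count**. To average over $T$ a $U$-invariant sum over flags, take one flag from each $U$-orbit and weight it by the size of the orbit. The orbits are Schubert cells, of size $v^{\dim}$, and are represented by coordinate flags. Compatibility of $T$ with a coordinate flag forces certain entries of $T$ to vanish. Each free entry forced to vanish contributes a factor $v^{-1}$.

### Pure functions

Call a function *pure* if, for all $v$, it is the Frobenius trace of one equivariant $\ell$-adic complex that is pure of weight $0$. Purity is preserved by sums, multiplication by integer powers of $v$, smooth pullback and proper pushforward [BBD].

We also use Braden's theorem [Br] in the following form. Let $\mathbb G_m$ act linearly on a vector space $A$, and let $\phi$ be pure and $\mathbb G_m$-equivariant on an invariant open subset. Then the function $y\mapsto\operatorname{Av}_{y+A_{>0}}\phi$ on the fixed locus is pure. Here $A_{>0}$ is the sum of the positive weight spaces.

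Let $IC_\mu$ be the intersection complex of the closure of $O_\mu$ in $E$, placed in degree $0$ on $O_\mu$. Let $ic_\mu$ be its trace function, and define
$$P_{\lambda\mu}(v)=\sum_i\dim\mathcal H^{2i}(IC_\mu)_x\,v^i\qquad(x\in O_\lambda).$$
Call an invariant function *polynomial* if its value on each orbit is a Laurent polynomial in $v$ for all large $v$.

**Lemma 4.**

1. The value of $ic_\mu$ on $O_\lambda$ is $P_{\lambda\mu}(v)$, and it vanishes unless $\lambda\ge\mu$.
2. Every pure polynomial function on $E$ is an $\mathbb N[v^{\pm1}]$-combination of the $ic_\mu$. Its values are the Poincaré polynomials of the stalks of its complex, with $v$ in degree $2$. The same holds on a product of two spaces $E$.

*Proof.* By the decomposition theorem, a pure equivariant complex is geometrically $\bigoplus_{\mu,i} IC_\mu\otimes M^i_\mu[-i]$. Its trace function is $\sum(-1)^i\operatorname{tr}(\mathrm{Fr},M^i_\mu)\,ic_\mu$, where $M^i_\mu$ is pure of weight $i$.

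(1) Consider pairs $(F,T)$ with $T\in E$ and
$$V=F^0\supset F^1=W\supset F^2\supset\cdots,\qquad\dim F^a/F^{a+1}=\mu'_{a+1},\qquad TF^{a+1}\subset F^a .$$
They form a smooth irreducible variety with a proper map $\pi_\mu$ to $E$.

Put $W_0=V$ and $W_{a+1}=T^{-1}W_a$. Then $F^a\subset W_a$. For $T\in O_\lambda$, the space $W_a\cong\operatorname{Hom}(S_{a+1},T)$ has dimension $\sum_i(\lambda_i-a)_+$. So the fibre over $T$ is empty unless $\lambda\ge\mu$, and it is a point if $\lambda=\mu$. By semicontinuity of $\dim W_a$, the orbit $O_\mu$ is open in the image. Hence $IC_\mu$ is a summand of $K=\pi_{\mu*}\overline{\mathbb Q}_\ell$.

The $U$-orbits of the filtrations $F$ cut $\pi_\mu^{-1}(Z_\lambda)$ into affine spaces. The cohomology sheaves of $K$ are geometrically constant on the affine space $Z_\lambda\subset O_\lambda$. So the stalks of $K$ vanish in odd degrees, and Frobenius has the single eigenvalue $v^i$ in degree $2i$. The stalks of $IC_\mu$ are Frobenius subquotients of these, which proves (1).

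(2) By (1) and unitriangularity, each $\sum_i(-1)^i\operatorname{tr}(\mathrm{Fr},M^i_\mu)$ is a Laurent polynomial in $v$. Eigenvalues of different weights cannot cancel. So $M_\mu^{i}=0$ for odd $i$, and all eigenvalues on $M^{2i}_\mu$ equal $v^i$. The proof for a product is the same. ∎

By the cell count, the fibre of $\pi_\mu$ over a point of $O_\lambda$ has $\sum v^{\#\{i<j:\,r_j=r_i+1\}-c(\lambda)}$ points. The sum is over area sequences $r$ of ordinary Dyck paths with touch composition $\lambda$ and with $\mu'_{a+1}$ entries equal to $a$. The usual Kazhdan–Lusztig recursion computes $P_{\lambda\mu}$ from these sums, so it does not depend on $p$. For instance $P_{411,321}=1+v$.

Pair polynomial functions on $E_{n,k}$ with $\Lambda_{n,k}$ by
$$(\phi,C_\lambda)=v^{\mathsf n(\lambda)}\phi(O_\lambda).$$
Definition (1) says that $(ic_\mu,b_\nu)=\delta_{\mu\nu}v^{\mathsf n(\mu)}$. Lemma 4 therefore gives the following.

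**Criterion.** An element $f\in\Lambda_{n,k}$ lies in $\mathcal P$ if and only if $(ic_\mu,f)\in\mathbb N[q^{\pm1}]$ for all $\mu$. In that case $(\phi,f)\in\mathbb N[q^{\pm1}]$ for every pure polynomial $\phi$.

## 4. Proof of Theorem 1(a)

**Proposition 5.** For each $j\ge0$ and $\nu\vdash nd$ there is a pure function $\phi_{j,\nu}$ on $E_{n,k}$ such that, for every composition $\alpha$ of $n$ with $k$ parts,
$$v^{\mathsf n(\alpha)}\operatorname{Av}_\alpha\phi_{j,\nu}=[t^js_\nu]\,\nabla_{m,d}\,C_\alpha .$$

*Proof.* **Step 1: a cyclic version of $E$.** This step is vacuous for $d=1$.

Let $\hat V=\bigoplus_{c\in\mathbb Z/d}V_c$, with each $V_c=V$. Let $\hat W=W\oplus\bigoplus_{c\ne0}V_c$ and $\hat\Gamma=\Gamma\times GL(V)^{d-1}$. Consider maps $\hat T:\hat W\to\hat V$ with components $T_0:W\to V_{d-1}$ and $T_c:V_c\to V_{c-1}$.

Let $\hat E$ be the open set where $T_1,\dots,T_{d-1}$ are invertible and $T=T_1\cdots T_{d-1}T_0$ lies in $E$. Then $\hat E\to E$ is a trivial principal $GL(V)^{d-1}$-bundle. So invariant pure functions on $\hat E$ and on $E$ are the same thing.

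Give $\mathbf e_i\in V_c$ the index $(i-1)d+c+1$, for $0\le c<d$. The roots are now the indices of the basis vectors outside $\hat W$. Let $\hat Z_\alpha$ consist of the $\hat T$ with $T_0\in Z_\alpha$ and the other $T_c$ upper unitriangular. In a non-root column $j$, the entry $(j-1,j)$ is $1$, and the free entries are the $(i,j)$ with $i<j-1$ and $j\equiv i+1$. The product $T$ is uniformly distributed on $Z_\alpha$, so we may compute $\operatorname{Av}_\alpha$ on $\hat Z_\alpha$.

**Step 2: a Springer function.** Fix a multiset $\mathbf k$ of ranks that occurs for some parking function with $k$ ranks equal to $0$. Let $k_a$ be the multiplicity of $a$. Let $\bar V=\bigoplus\bar V_a$ with $\dim\bar V_a=k_a$, and put $\mathfrak g_e=\bigoplus_a\operatorname{Hom}(\bar V_{a+e},\bar V_a)$.

For $Y\in\operatorname{End}\bar V$, define $\mathrm{Sp}_\nu(Y)$ by
$$\sum_\nu \mathrm{Sp}_\nu(Y)\,s_\nu=\sum_Lv^{\sum_w\binom{\beta_w}2}x^\beta .$$
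Here $L$ runs over the flags $0=L_0\subset L_1\subset\cdots$ exhausting $\bar V$ with $YL_w\subset L_{w-1}$, and $\beta_w=\dim L_w/L_{w-1}$.

This function vanishes unless $Y$ is nilpotent. For $Y$ of Jordan type $\tau$, [Mac, III (3.4)] gives $\mathrm{Sp}_\nu(Y)=v^{\mathsf n(\tau)}K_{\nu'\tau}(1/v)$. By [Lu1], this is $v^{\mathsf n(\nu')}$ times the trace function of the intersection complex of the nilpotent orbit $\nu'$. So $\mathrm{Sp}_\nu$ is pure.

Combining conjugation and dilation, let $\mathbb G_m$ act on $\mathfrak g_e$ with weight $e-m$. By Braden's theorem,
$$\psi_\nu(Y)=\operatorname{Av}_{Y+\mathfrak g_{>m}}\mathrm{Sp}_\nu$$
is pure on $\mathfrak g_m$ and equivariant for $\prod GL(\bar V_a)$.

We compute $\psi_\nu$ by the cell count for the group $1+\mathfrak g_{>0}$. Each orbit of flags contains exactly one graded flag. Choose a basis adapted to this flag, with $i$-th vector of degree $r_i$ entering the flag at step $w_i$. The orbit has dimension $\#\{(i,j):r_j>r_i,\ w_i>w_j\}$. The flag must be compatible with $Y$, and $\#\{(i,j):r_j-r_i>m,\ w_i\ge w_j\}$ free entries must vanish. Together with $\sum\binom{\beta_w}2$, these give the exponent $\eta$. Thus
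$$\sum_\nu\psi_\nu(Y)\,s_\nu=\sum_{L\text{ graded},\ YL_w\subset L_{w-1}}v^{\eta}x^\beta .\tag{5}$$

**Step 3: pushing forward.** Consider the $\mathbb Z/d$-graded filtrations $\hat V=F^0\supset F^1=\hat W\supset\cdots$ in which $F^a/F^{a+1}$ has dimension $k_a$ and lies in the component $c$ with $cm\equiv a$. They form a projective variety on which $\hat\Gamma$ is transitive.

Call $\hat T$ compatible with $F$ if $\hat TF^{a+m}\subset F^a$ for all $a\ge0$. It then induces an element $\operatorname{gr}\hat T\in\mathfrak g_m$. For fixed $F$, the map $\hat T\mapsto\operatorname{gr}\hat T$ is a linear surjection restricted to an open set, so it is smooth. Hence
$$\phi_{\mathbf k,\nu}(\hat T)=\sum_{F\text{ compatible}}\psi_\nu(\operatorname{gr}\hat T)$$
is pure, being obtained by smooth pullback and proper pushforward.

A filtration $F$ together with a graded flag $L$ is a filtration of $\hat V$ indexed by the pairs $(r,w)$ in the order $\prec$. Insert (5), and apply the cell count on $\hat Z_\alpha$ for the upper unitriangular subgroup of $\hat\Gamma$.

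A coordinate filtration assigns a pair $\rho_i$ to each index $i$, with $r_i\equiv m(i-1)$ and with $r_i=0$ exactly at the roots. Its cell has dimension
$$\#\{i<j:j\equiv i,\ \rho_i\prec\rho_j\}-c(\alpha).$$
Compatibility forces the entry $(i,j)$ to vanish exactly when $\rho_j\succeq\rho_i+m$. Since the entries $(j-1,j)$ equal $1$, the sequence $\rho$ must be a parking function with touch composition $\alpha$. The free entries forced to vanish are counted by the second term of $\gamma$. Therefore
$$v^{c(\alpha)}\sum_\nu(\operatorname{Av}_\alpha\phi_{\mathbf k,\nu})\,s_\nu=\sum_{\operatorname{touch}(\rho)=\alpha,\ \text{ranks }\mathbf k}v^{\gamma(\rho)+\eta(\rho)}x^w .$$

By Lemma 3, $v^{\gamma+\eta}$ is $q^{\operatorname{dinv}}$ times a power of $v$ that depends only on $\mathbf k$. Also $c(\alpha)-\mathsf n(\alpha)$ is constant. Rescale each $\phi_{\mathbf k,\nu}$ by the appropriate power of $v$, sum over the $\mathbf k$ of area $j$, and apply (4). ∎

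Taking $\alpha$ to be a partition shows that $\phi_{j,\nu}$ is polynomial and that
$$(\phi_{j,\nu},f)=[t^js_\nu]\,\nabla_{m,d}f\qquad(f\in\Lambda_{n,k}).$$
By the Criterion, $\nabla_{m,d}b_\mu$ is Schur positive. By (1), so is $\nabla_{m,d}C_\mu-\nabla_{m,d}b_\mu$. Since (4) has no negative powers of $q$, neither does $\nabla_{m,d}b_\mu$. This proves (a). ∎

Since $\nabla$ is injective, the $\phi_{j,\nu}$ for $m=d=1$ span the dual of $\Lambda_{n,k}$. So for every polynomial $\phi$, every composition $\alpha$ and all large $v$,
$$(\phi,C_\alpha)=v^{\mathsf n(\alpha)}\operatorname{Av}_\alpha\phi .\tag{6}$$

## 5. Operations that preserve the cone

**Proof of Theorem 1(b).** Split $V=V'\oplus V''$ and $W=W'\oplus W''$, with parameters $(n',k')$ and $(n'',k'')$. For a pure polynomial $\phi$, put
$$\operatorname{Res}\phi\,(T',T'')=\operatorname{Av}_{Y\in\operatorname{Hom}(W'',V')}\ \phi\begin{pmatrix}T'&Y\\0&T''\end{pmatrix}.$$
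This is pure by Braden's theorem, applied to the scaling of $V'$.

Since $Z_{\alpha\beta}=Z_\alpha\times Z_\beta\times\operatorname{Hom}(W'',V')$, formula (6) shows first that $\operatorname{Res}\phi$ is polynomial, and then that
$$(\phi,f*g)=v^{k'n''}(\operatorname{Res}\phi,\,f\otimes g).$$
By Lemma 4(2), $\mathcal P$ is closed under $*$.

Now $C_a=b_{(a)}$ and $\mathbb C_af=C_a*f$, so $\mathcal P$ is closed under $\mathbb C_a$. Closure under projections is clear, and closure under $\mathbb B_a$ then follows from (3). ∎

By (2), the rule
$$JC_\alpha=H_{\alpha_k-1}\cdots H_{\alpha_1-1}1$$
defines a linear map. It sends the $C_\alpha$ with $\alpha$ weakly increasing to Hall–Littlewood functions $Q'_\mu[X;q]$. Hence it is an isomorphism from $\Lambda_{n,k}$ onto the span of the $s_\lambda$ with $\lambda\vdash n-k$ and $\ell(\lambda)\le k$.

**Lemma 6.** We have $\omega J\,\mathcal P\subset\mathcal P$.

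*Proof.* By (3),
$$\omega JC_\alpha=\sum_{\beta^s\models\alpha_s-1}q^{\sum_s(k-s)\ell(\beta^s)}\,C_{\beta^1\cdots\beta^k}.$$
For a pure polynomial $\phi$ on $E_{n-k,k'}$, define a function on $E_{n,k}$ by
$$\phi^\sharp(T)=\sum_{W'}\phi(W'\subset W,\ T|_{W'}).$$
The sum is over the $W'\subset W$ of codimension $k'$ with $TW'\subset W$. This function is pure, again by smooth pullback and proper pushforward.

In the cell count on $Z_\alpha$, the coordinate subspaces $W'$ that contribute correspond to the compositions $\beta=\beta^1\cdots\beta^k$ above of length $k'$. The cell has dimension $c(\beta)$. The entries forced to vanish are the $(i,j)$ with $i<j$, $i$ a root of $\alpha$, and $\mathbf e_j\in W'$. There are $c(\alpha)-\sum_ss\,\ell(\beta^s)$ of them. The restriction $T|_{W'}$ is then uniformly distributed on $Z_\beta$.

By (6), $\phi^\sharp$ is polynomial, and $(\phi^\sharp,f)$ is a fixed power of $v$ times the pairing of $\phi$ with the $\Lambda_{n-k,k'}$-component of $\omega Jf$. Now apply the Criterion. ∎

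## 6. Proof of Theorem 1(c)

By Lemma 6 and the Criterion, it suffices to prove the following.

**Proposition 7.** Let $\lambda\vdash n-k$ have at most $k$ parts, and let $J^{-1}s_\lambda$ be its preimage in $\Lambda_{n,k}$. Then $(-1)^{\iota(\lambda')}(ic_\mu,J^{-1}s_\lambda)\in\mathbb N[q^{\pm1}]$ for all $\mu$.

We identify this number with a coefficient in the Fock space of $\widehat{\mathfrak{sl}}_2$. Adjoin $\sigma=q^{1/2}$.

### 6.1 Lusztig's operators

Given $\phi$ on $E_{n-1,k-1}$, respectively on $E_{n,k+1}$, define functions on $E_{n,k}$ by
$$\theta_0\phi\,(T)=\sigma^{2k-n-1}\sum_{V'}\phi(W\subset V',T),\qquad\theta_1\phi\,(T)=\sigma^{n-k-1}\sum_{W'}\phi(W'\subset V,T|_{W'}).$$
Here $V'$ runs over the hyperplanes of $V$ containing $W+TW$, and $W'$ over the hyperplanes of $W$. The spaces with $k<0$ or $k=0<n$ are empty. We apply the cell count on $Z_\alpha$.

* A coordinate hyperplane $V'$ omits the $s$-th root, and contributes only if $\alpha_s=1$. Let $\beta$ be $\alpha$ with this part deleted, and let $A=\sum_{s'>s}\alpha_{s'}$. The contribution is $v^{2(k-s)-A}\operatorname{Av}_\beta\phi$, and $\mathsf n(\alpha)-\mathsf n(\beta)=s-1+A$.
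* A coordinate hyperplane $W'$ omits a non-root $i$, which splits some part $\alpha_s$ in two and gives a composition $\beta$. The contribution is $v^{n-i-(k-s)}\operatorname{Av}_\beta\phi$, and $\mathsf n(\beta)-\mathsf n(\alpha)=n-i+1$.

By (6), both sums take polynomial functions to polynomial functions, and
$$(\theta_0\phi,f)=\sigma^{3-n-2k}(\phi,\epsilon f),\qquad(\theta_1\phi,f)=\sigma^{n-k+1}(\phi,\delta f),\tag{7}$$
where
$$\epsilon C_\alpha=\sum_{s:\,\alpha_s=1}q^{s-1}C_{(\dots,\alpha_{s-1},\alpha_{s+1},\dots)},\qquad\delta C_\alpha=\sum_sq^{k-s}\sum_{\substack{a+b=\alpha_s\\a,b\ge1}}C_{(\dots,\alpha_{s-1},a,b,\alpha_{s+1},\dots)}.$$

For a word $\mathbf i$ in $\{0,1\}$, let $\theta_{\mathbf i}1$ be the corresponding product applied to the function $1$ on the point $E_{0,0}$. It lives on $E_{n,k}$ when $\mathbf i$ has $n$ zeros and $n-k$ ones.

**The functions $\theta_{\mathbf i}1$ span the dual of $\Lambda_{n,k}$.** By induction on $2n-k$, it suffices to show that $\epsilon$ and $\delta$ have no common kernel in positive degree. This can be checked at $q=1$. There $C_\alpha=y_{\alpha_1}\cdots y_{\alpha_k}$ with $y_a=(-1)^{a-1}h_a$, while $\epsilon=\partial_1$ and $\delta=\sum y_ay_b\partial_{a+b}$. Since $[\partial_1,[\partial_a,\delta]]=2\partial_{a+1}$, the common kernel consists of the constants.

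Let $\mathbf f$ be the algebra generated by $\theta_0,\theta_1$ subject to the quantum Serre relations of $\widehat{\mathfrak{sl}}_2$. Let $\tilde F_{\mathbf i}$ be the smooth variety of Kronecker representations with a composition series of type $\mathbf i$, and let $\pi$ forget the series. Lusztig's theorem [Lu2, Chapters 13–14] identifies $\theta_{\mathbf i}\in\mathbf f$ with the class of $\pi_*\overline{\mathbb Q}_\ell[\dim\tilde F_{\mathbf i}]$, and identifies $\sigma$ with the shift. The canonical basis consists of the simple perverse sheaves that occur, up to shift, in these complexes.

The space $E/\Gamma$ is an open substack of the stack of representations. The exponents $2k-n-1$ and $n-k-1$ above are the increments of $\dim\tilde F_{\mathbf i}$ minus the dimension of the representation space. So, by Lemma 4(2), $\theta_{\mathbf i}1$ is the stalk Poincaré polynomial of Lusztig's complex on $E$, up to a power of $\sigma$ depending only on $(n,k)$.

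Since these functions span, every $IC_\mu$ occurs in the restriction of one of the complexes. Hence **there is a canonical basis element $\mathbf b$ such that $\mathbf b\cdot1$ is a power of $\sigma$ times $ic_\mu$.**

### 6.2 A polynomial model

Encode $\phi$ on $E_{n,k}$ by the symmetric polynomial
$$g_\phi=\sigma^{n(k-1)}\sum_\lambda(\phi,J^{-1}s_\lambda)\,s_\lambda(z_1,\dots,z_k).$$

Taking $\alpha$ weakly increasing shows that $J\epsilon J^{-1}Q'_\mu=[k-\ell(\mu)]_q\,Q'_\mu$.

Summing the second expression in (2) over all pairs of indices $\ge-1$ with sum $c-2$ gives
$$H_{-1}H_c=qH_cH_{-1}+(q-1)\sum_{a+b=c-1,\ a,b\ge0}H_aH_b\qquad(c\ge0).$$
Since $H_{-1}1=0$, it follows that $J\delta J^{-1}=H_{-1}/(q-1)$.

Now take adjoints in (7) for the Hall inner product. For $\epsilon$, use the symmetrization formula for Hall–Littlewood polynomials [Mac, III (2.1)]. With $k$ referring to the target, and expanding in $\zeta^{-1}$, we obtain
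$$g_{\theta_0\phi}=\sigma^{1-k}\sum_{i=1}^kg_\phi(z_1,\dots,\widehat{z_i},\dots,z_k)\prod_{j\ne i}\frac{z_j-qz_i}{z_j-z_i},\tag{8}$$
$$g_{\theta_1\phi}=\frac{\sigma^{1-k}}{q-1}\,[\zeta^{-1}]\ g_\phi(z_1,\dots,z_k,\zeta)\prod_{i\le k}\frac{\zeta-z_i}{\zeta-qz_i}.\tag{9}$$

### 6.3 Wedges

We recall the $q$-wedges of [KMS], in the conventions of [LT]. Fix an odd $N\ge n$. Consider tensors $u_{a_1}\otimes\cdots\otimes u_{a_N}$ with all $a_j\ge0$, on which $z_j$ acts by adding $2$ to $a_j$. The wedge space is a quotient of this tensor space with the following properties.

* The wedges with strictly decreasing indices, called *ordered*, form a basis.
* Adjacent factors of equal parity anticommute.
* If $a<b$ have opposite parity, then
$$u_a\wedge u_b=-\sigma^{-1}u_b\wedge u_a+\text{corrections}.\tag{10}$$
The corrections are multiples of wedges $u_{a'}\wedge u_{b'}$ with $a'+b'=a+b$ and $a<a',b'<b$. By induction on $b-a$, we may and do write them with $a'$ odd.
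* Symmetric polynomials in $z_1,\dots,z_N$ act on wedges. So do operators $\mathsf f_0,\mathsf f_1$, which commute with them. The operator $\mathsf f_i$ is the sum, over the $j$ with $a_j\equiv i\pmod 2$, of raising $a_j$ by $1$ with weight $\sigma^{\#\{l<j:\,a_l\equiv i\}-\#\{l<j:\,a_l\not\equiv i\}}$.

Sending $\theta_i$ to $\mathsf f_i$ makes this space an $\mathbf f$-module. It is the quotient of the Fock space by the partitions with more than $N$ rows. The staircase partition corresponds to
$$\xi=u_{2N-2}\wedge\cdots\wedge u_2\wedge u_0 .$$

**For every canonical basis element $\mathbf b$, the coefficients of $\mathbf b\xi$ on ordered wedges lie in $\mathbb N[\sigma^{\pm1}]$.** Indeed, $\xi$ is a product of divided powers applied to the vacuum. The canonical basis has structure constants in $\mathbb N[\sigma^{\pm1}]$ [Lu2, 14.4.13]. Finally, a canonical basis element sends the vacuum to zero or to a canonical vector of the Fock space, and the coefficients of these vectors lie in $\mathbb N[\sigma]$ [VV].

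Below, a polynomial times a tensor means: multiply in the tensor space, then project to wedges. For wedges of any length $r$, we claim that
$$\mathsf f_0(u_{2r-2}\wedge\cdots\wedge u_0)=\prod_{l>1}(z_1-qz_l)\cdot u_1\otimes u_{2r-4}\otimes\cdots\otimes u_0,\tag{11}$$
$$\mathsf f_1(u_{2r-1}\wedge\cdots\wedge u_1)=\sigma^{1-r}z_r\prod_{i<r}(z_i-qz_r)\cdot u_{2r-3}\otimes\cdots\otimes u_1\otimes u_0.\tag{12}$$

For (11), expand the product as $\sum_j(-q)^jz_1^{r-1-j}e_j(z_2,\dots,z_r)$. The $j$-th term is $(-q)^ju_{2r-2j-1}$ followed by the decreasing wedge of the even indices up to $2r-2$ other than $2r-2j-2$. Move the odd factor $j$ places to the right. Each correction in (10) repeats an index in the run of even factors on its right, so it vanishes. The coefficient becomes $(-q)^j(-\sigma)^{-j}=\sigma^j$, as on the left side.

For (12), apply $\mathsf f_1$ to the increasing wedge $u_1\wedge u_3\wedge\cdots\wedge u_{2r-1}$. It changes $u_{2j+1}$ to $u_{2j+2}$ with weight $\sigma^j$. Move this factor to the end. Each correction repeats an index in the run of odd factors on its left, so it vanishes. The result is $u_1\otimes\cdots\otimes u_{2r-3}\otimes u_0$ multiplied by
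$$\sum_j\sigma^j(-\sigma)^{j+1-r}z_r^{j+1}e_{r-1-j}(z_1,\dots,z_{r-1})=\sigma^{1-r}z_r\prod_{i<r}(qz_r-z_i).$$
Reversing the odd factors on both sides introduces the sign $(-1)^{r-1}$ and gives (12).

### 6.4 Comparing the two modules

For a symmetric polynomial $g(z_1,\dots,z_k)$, put
$$\Xi(g)=g\,\Pi_k\,\xi_k,\qquad\Pi_k=\prod_{i\le k<l\le N}(z_i-qz_l),$$
where $\xi_k=u_{2k-1}\otimes\cdots\otimes u_1\otimes u_{2(N-k)-2}\otimes\cdots\otimes u_0$. Note that
$$\Pi_{k-1}\prod_{l>k}(z_k-qz_l)=\Pi_k\prod_{i<k}(z_i-qz_k).\tag{13}$$

Let $g_\phi$ have $k-1$ variables. Apply (11) to the even block of $\Xi(g_\phi)$; the odd block contributes the weight $\sigma^{1-k}$. Use (13), and antisymmetrize the first $k$ factors. Antisymmetrizing divides by $\prod_{j<k}(z_j-z_k)$ and sums over the choice of the $k$-th variable. Comparing with (8) gives
$$\mathsf f_0\,\Xi(g_\phi)=\Xi(g_{\theta_0\phi}).\tag{14}$$

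Now let $g_\phi$ have $k+1$ variables. Apply (12) and (13), and antisymmetrize the last $N-k$ factors. This shows that $\mathsf f_1\Xi(g_\phi)$ is $\Pi_k\xi_k$ multiplied by
$$\sigma^{-k}\sum_{j>k}z_j\,g_\phi(z_1,\dots,z_k,z_j)\prod_{l>k,\ l\ne j}\frac{z_j-qz_l}{z_j-z_l}=\frac{\sigma^{-k}}{1-q}[\zeta^{-1}]\,g_\phi(z_1,\dots,z_k,\zeta)\prod_{l>k}\frac{\zeta-qz_l}{\zeta-z_l}.$$
The equality is the residue theorem. The last product equals
$$\prod_{i\le k}\frac{\zeta-z_i}{\zeta-qz_i}\cdot\prod_{l\le N}\frac{\zeta-qz_l}{\zeta-z_l},$$
and the second factor is $1+\sum_{j>0}A_j\zeta^{-j}$, with $A_j$ symmetric of degree $j$ in all $N$ variables. Comparing with (9) gives
$$\mathsf f_1\,\Xi(g_\phi)=-\sigma^{-1}\,\Xi(g_{\theta_1\phi})+\sum_{j>0}A_j\,\Xi(g_j),\tag{15}$$
where $g_j$ is symmetric in $k$ variables and has degree $\deg g_\phi+1-j$.

Let $\mathcal I$ be the span of all $A\,\mathsf f_{\mathbf j}\,\xi$, where $\mathbf j$ is a word and $A$ is symmetric without constant term. For every word $\mathbf i$ with $n\le N$ zeros and $n-k$ ones, we claim that
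$$\mathsf f_{\mathbf i}\,\xi\equiv(-\sigma)^{k-n}\,\Xi(g_{\theta_{\mathbf i}1})\pmod{\mathcal I}.\tag{16}$$
This follows from (14) and (15) by induction on the length of $\mathbf i$. Indeed, by the spanning statement in §6.1, each $g_j$ in (15) is a combination of the $g_{\theta_{\mathbf j}1}$ for shorter words $\mathbf j$. So $A_j\Xi(g_j)\in\mathcal I$.

### 6.5 Extracting a coefficient

Let $\mathbf u_\lambda$ be the ordered wedge whose odd indices are $2(\lambda_i+k-i)+1$, for $1\le i\le k$, and whose even indices are $2k,2k+2,\dots,2N-2$. All these indices are less than $2N$.

If $A$ is symmetric without constant term, every ordered wedge in $A\xi$ has first index at least $2N$. The $\mathsf f_i$ preserve this property. So $\mathbf u_\lambda$ occurs in no element of $\mathcal I$.

Call a wedge *sorted* if its odd factors come first and each block is decreasing. An ordered wedge equals $(-\sigma)^{\mathrm{inv}}$ times its sorted version, plus sorted wedges with a smaller sum of even indices. Here $\mathrm{inv}$ counts the pairs of an even index and a smaller odd index.

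To see this, use (10) to move the largest odd factor to the front. Each even factor it meets is larger than it, so each correction lowers an even index. The lowered indices still exceed the original odd index. After reordering these even factors, the remaining factors are again ordered, and we repeat. The inverse change of basis is then triangular in the same sense.

The term of $\Pi_k$ of highest degree in $z_{k+1},\dots,z_N$ is $(-q)^{k(N-k)}(z_{k+1}\cdots z_N)^k$. It produces exactly the even indices of $\mathbf u_\lambda$, and all other terms give a smaller sum of even indices. Hence the coefficient of $\mathbf u_\lambda$ in $\Xi(g)$ is
$$(-q)^{k(N-k)}(-\sigma)^{-\mathrm{inv}}\,[s_\lambda]\,g,\qquad\text{where }\ \mathrm{inv}=k(N-k)-\sum_i(\lambda_i-i+1)_+ .$$

Apply this and (16) to the element $\mathbf b$ of §6.1. Up to a power of $\sigma$, the coefficient of $\mathbf u_\lambda$ in $\mathbf b\xi$ is
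$$(-1)^{|\lambda|-\sum_i(\lambda_i-i+1)_+}\,(ic_\mu,J^{-1}s_\lambda).$$
The exponent counts the cells $(i,j)$ of $\lambda$ with $j<i$, so it equals $\iota(\lambda')$. The coefficient lies in $\mathbb N[\sigma^{\pm1}]$ by §6.3, and the displayed number lies in $\mathbb Q(q)$. This proves Proposition 7, and with it Theorem 1(c). ∎

## 7. Proof of Corollary 2 and Theorem 1(d)

By Theorem 1(a), it suffices for Corollary 2 to show that each listed function lies in $\mathcal P$. Items 1 and 2 follow at once from (b) and (c).

For $a\ge b+2\ge3$, the two-row raising operator formula and (2) give
$$C_{(a,b)}-qC_{(a-1,b+1)}=qC_{(b,a)}-C_{(b+1,a-1)}=q^{3-a-b}\,\hat s_{(a-1,b+1)}\in\mathcal P.\tag{17}$$
Item 3 follows by closure under $*$.

For item 4, we have $(-1)^{n-k}\tilde H_\lambda[X;0,q]=q^{n-k+\mathsf n(\lambda)}C_\lambda$. We may assume that $\lambda$ covers $\mu$. Then $\lambda$ arises from $\mu$ by moving one cell from row $j$ to an earlier row $i$, where either $j=i+1$ or $\mu_i=\mu_j$. We need $C_\lambda-q^{j-i}C_\mu\in\mathcal P$. The first case is item 3. The second reduces to item 3 by using $C_{a+1}*C_a=q\,C_a*C_{a+1}$ a total of $j-i-1$ times. This proves Corollary 2.

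**Family (III).** Pad $\lambda\vdash n$ with zeros, and put $\lambda^\circ=(\lambda_n+1,\dots,\lambda_1+1)$. Then $D_\lambda=\omega J\big(q^{-\mathsf n(\lambda)}C_{\lambda^\circ}\big)$. The argument for item 4, using the middle expression in (17), shows that
$$q^{-\mathsf n(\lambda)}C_{\lambda^\circ}-q^{-\mathsf n(\mu)}C_{\mu^\circ}\in\mathcal P\qquad(\lambda\ge\mu).$$
Now apply Lemma 6.

**Family (IV).** By [QZ], $(-1)^{|\mu|-\ell(\mu)}m_\mu$ is a $\mathbb Q_{\ge0}[q]$-combination of the $C_\alpha$. Its coefficients in the basis $\{b_\lambda\}$ are therefore nonnegative. They are integral because $\{b_\lambda\}$ is a basis over $\mathbb Z[q^{\pm1}]$.

**Strictness.** The orbit $O_{222}$ is open, so $b_{321}=C_{321}-q^2C_{222}$. Suppose this is a nonnegative combination of (I)–(IV). The $D_\lambda$ and the signed $m_\mu$ are nonnegative combinations of the $C_\alpha$, so we may discard them. All the generators lie in $\mathcal P$, so no components cancel, and every generator used must lie in $\Lambda_{6,3}$.

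At $q=1$ this space is spanned by $y_4y_1^2$, $y_3y_2y_1$ and $y_2^3$. We rule out two families.

* No Schur function lies in this span. It would need three rows, but $s_{411}$, $s_{321}$ and $s_{222}$ involve $h_6$, $h_5h_1$ and $h_3^2$ respectively.
* No nonzero difference $D_\lambda-D_\mu$ does either. At $q=1$ it equals $e_\lambda-e_\mu$. Its shortest monomials and its coefficient of $y_1^4y_2$ force $\ell(\lambda)=\ell(\mu)=3$. But the coefficient of $y_1^3y_3$ in $e_{411}$, $e_{321}$ and $e_{222}$ is $2$, $1$ and $0$ respectively.

Only the $C_\alpha$ remain, and they specialize to monomials in the $y_a$. But $b_{321}$ specializes to $y_3y_2y_1-y_2^3$, which has a negative coefficient. This contradiction completes the proof. ∎
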